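\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\h}{\mathsf h}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\CM}{\mathrm{CM}_n(\bd)}
\newcommand{\cB}{\mathcal B}

\title{The probability of simplicity in the configuration model\\ with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the probability that the configuration model is simple, and hence the
number of simple graphs with prescribed degrees, with no assumption on the degree
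sequence. Let $\ell_n$ be the total degree. We show that the logarithm of the number of
graphs equals the value of an explicit concave program, the Bethe approximation, with an
error between $-O(\sqrt{\ell_n}\log \ell_n)$ and $O(\sqrt{\ell_n})$. The order $\sqrt{\ell_n}$
cannot be improved.

The logarithmic factor is absent for bipartite graphs, for balanced directed graphs, and for
all power-law degrees with finite mean. For graphs of bounded average degree on $n$
vertices, the best earlier estimate valid for all degree sequences had an error of order $n$.

The upper bound is an entropy argument. Vertices of small degree are exposed in increasing
order of degree, and the remaining $O(\sqrt{\ell_n})$ vertices are handled by exchanging edges
between consecutive vertices. The lower bound compares graphs with directed graphs by
merging closed trails of odd length.
\end{abstract}

\noindent\emph{AMS subject classifications:} 05C30, 05C80, 60C05.\\
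\emph{Keywords:} configuration model, degree sequence, Bethe approximation, entropy, stable polynomials.

\section{Introduction and motivation}

\subsection{Models and results}

Let $\bd=(d_i)_{i\in[n]}$ be positive integers with even sum $\ell_n$. The configuration model $\CM$
is the multigraph obtained by giving $d_i$ half-edges to vertex $i$ and choosing a uniform
perfect matching of the half-edges. Let $N(\bd)$ be the number of simple graphs on $[n]$ with
degrees $\bd$, and call $\bd$ \emph{graphical} if $N(\bd)>0$. Each such graph comes from
$\prod_i d_i!$ matchings, so
\begin{equation}\label{eq:simple}
\Pp(\CM\text{ simple})=N(\bd)\,\frac{\prod_i d_i!}{(\ell_n-1)!!}.
\end{equation}
When the degrees have a convergent second moment, this probability is governed by the Poisson
limits of the numbers of self-loops and multiple edges. Otherwise it may be as small as
$e^{-c\ell_n}$, and a Poisson approximation no longer describes it. Our aim is a formula that
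applies to every graphical sequence.

Write $\h(x)=-x\log x-(1-x)\log(1-x)$. For a vector $p\in[0,1]^I$ with integer sum $r$, let $S(p)$ be
the largest entropy of a random $r$-element subset of $I$ that contains each $j$ with probability
$p_j$. By duality,
\[
S(p)=\inf_{w\in(0,\infty)^I}\Big[\log e_r(w)-\sum_j p_j\log w_j\Big],
\]
where $e_r$ is the elementary symmetric polynomial of degree $r$. A \emph{fractional realization} of
$\bd$ is a symmetric matrix $p\in[0,1]^{n\times n}$ with zero diagonal and row sums $\bd$. The
\emph{Bethe entropy} of $\bd$ is
\begin{equation}\label{eq:bethe}
B(\bd)=\max_p\Big[\sum_{i}S(p_{i\cdot})-\sum_{i<j}\h(p_{ij})\Big],
\end{equation}
the maximum being over fractional realizations. The objective is concave
(Lemma~\ref{lem:concave}). Finally, put
\[
\Lambda(\bd)=\log\frac{(\ell_n-1)!!}{\prod_i d_i!}-B(\bd),
\qquad
\ell_n^*=\sum_i d_i(1+\log d_i)^2 .
\]
Note that $\ell_n\le\ell_n^*\le\ell_n(1+\log\max_i d_i)^2$. Throughout, $c$ and $C$ denote positive
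universal constants, which may change from line to line.

\begin{theorem}[Probability of simplicity for arbitrary degrees]\label{thm:main}
For every graphical sequence $\bd$,
\[
-\sqrt{2\ell_n^*}\ \le\ \log\Pp(\CM\text{ \rm simple})+\Lambda(\bd)\ \le\ C\sqrt{\ell_n}.
\]
\end{theorem}

By \eqref{eq:simple}, this is equivalent to the following statement.

\begin{corollary}[Number of simple graphs with arbitrary degrees]\label{cor:count}
For every graphical sequence $\bd$,
\[
e^{B(\bd)-\sqrt{2\ell_n^*}}\ \le\ N(\bd)\ \le\ e^{B(\bd)+C\sqrt{\ell_n}}.
\]
\end{corollary}

The order of the upper bound is optimal, even for sparse graphs.

\begin{proposition}[Sharpness]\label{prop:sharp}
For infinitely many $n$ there is a graphical sequence with $\ell_n\le10n$ and
$\log N(\bd)-B(\bd)\ge\frac14(\log2)\sqrt{\ell_n}$.
\end{proposition}

We now describe earlier work. Bender and Canfield \cite{BC} and Bollob\'as \cite{Bol} counted graphs
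with bounded degrees. McKay and Wormald treated degrees that are $o(\ell_n^{1/3})$ \cite{MW91} and dense,
nearly regular sequences \cite{MW90}. Liebenau and Wormald \cite{LW} covered the nearly regular sequences
in between. Barvinok and Hartigan \cite{BH} counted dense graphs whose edge probabilities stay away from
$0$ and $1$. Janson \cite{Jan} showed that, for $\ell_n\to\infty$, the probability of simplicity stays bounded
away from $0$ exactly when $\sum_i d_i^2=O(\ell_n)$. Angel, van der Hofstad and Holmgren \cite{AHH} obtained
error bounds for the Poisson approximation by Stein's method, and pointed out that their approach does
not reach the probability of simplicity for infinite-variance degrees. Gao and Wormald \cite{GW}
obtained asymptotic formulas for heavy-tailed sequences, including power laws, but only for exponents above $5/2$.

Much less was known for arbitrary sequences. Barvinok \cite{Bar} estimated the number of
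$n_1\times n_2$ zero-one matrices with given margins within a factor $(n_1n_2)^{O(n_1+n_2)}$.
Mehrdad \cite{Meh1} estimated the number of directed graphs with in- and out-degrees $\bd$ within a
factor $\exp(O(n\log(2+\ell_n/n)))$. An inequality of Li, stated in \cite[(1)]{Meh2}, carries this
estimate over to $N(\bd)$. For bounded average degree the resulting error in the exponent is of order $n$.
Corollary~\ref{cor:count} reduces it to $O(\sqrt n\log n)$, and its error never has larger order
than the earlier one.

\subsection{Infinite-variance degrees}

Theorem~\ref{thm:main} has error $O(\sqrt{\ell_n})$ on both sides as soon as $\ell_n^*=O(\ell_n)$. This
holds for every power law with finite mean.

\begin{corollary}[Power-law degrees]\label{cor:power}
Fix $\tau>2$, and let $\bd$ be graphical with $d_i=\Theta((n/i)^{1/(\tau-1)})$ uniformly in $i$. Then
\[
\log\Pp(\CM\text{ \rm simple})=-\Lambda(\bd)+O(\sqrt n).
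\]
If $\tau\in(2,5/2)$, then $\Lambda(\bd)=\Omega(n^{3-\tau})$, so that
$\log\Pp(\CM\text{ \rm simple})=-(1+o(1))\Lambda(\bd)$.
\end{corollary}

\subsection{Directed and bipartite configuration models}\label{sec:bip}

Let $(r_i)$ and $(c_j)$ be non-negative integers with the same sum $\ell\ge1$. We consider zero-one matrices
with row sums $(r_i)$ and column sums $(c_j)$ in two cases:
\begin{itemize}
\item[(B)] all positions are allowed;
\item[(D)] $(r_i)=(c_j)=\bd$, and the diagonal positions are forbidden, that is, they must hold zeros.
\end{itemize}
These matrices encode simple bipartite graphs and simple directed graphs, respectively. In the latter,
two opposite arcs are permitted. Let $Z$ be the number of matrices. The corresponding
configuration model is simple with probability $Z\prod_ir_i!\prod_jc_j!/\ell!$.

For a matrix $p$ with entries in $[0,1]$, with the same margins, and vanishing on the forbidden positions, put
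\[
\cB(p)=\sum_iS(p_{i\cdot})+\sum_jS(p_{\cdot j})-\sum_{i,j}\h(p_{ij}).
\]

\begin{theorem}[Bipartite and directed graphs]\label{thm:matrix}
In cases {\rm(B)} and {\rm(D)}, suppose that $Z>0$, and let $X$ be a uniformly chosen matrix. Then
\[
\max_p\cB(p)\ \le\ \log Z\ \le\ \cB(\E X)+C\sqrt{\ell}.
\]
In particular, $0\le\log Z-\max_p\cB(p)\le C\sqrt\ell$.
\end{theorem}

The first inequality is a special case of a theorem of Straszak and Vishnoi \cite{SV}, which extends the
permanent inequalities of Schrijver \cite{Sch} and Gurvits \cite{Gur}. The second inequality is the main
new ingredient of this paper. To pass to undirected graphs, write $D(\bd)$ for the value of $Z$ in case (D).

\begin{theorem}[Graphs versus directed graphs]\label{thm:parity}
If $\ell_n$ is even, then $N(\bd)^2\le D(\bd)\le N(\bd)^2\exp\big(\sqrt{8\ell_n^*}\big)$.
\end{theorem}

Here too the first inequality is known; it follows from work of Csikv\'ari and Imolay \cite{CI}.
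Our proof of the second starts from a representation by closed trails and a parity lemma, both due to
Mehrdad \cite{Meh1,Meh2}.

\subsection{Discussion and open problems}

Theorem~\ref{thm:main} is not a formula with relative error $o(1)$, and where such formulas are available
they are more precise. For $d$-regular graphs, concavity and symmetry show that the maximum in \eqref{eq:bethe}
is attained at the constant $p=d/(n-1)$. Thus
$e^{B}=\binom{n-1}{d}^n e^{-\binom n2\h(p)}$, which is the known asymptotic formula
\cite{LW,MW90,MW91} without its factor $\sqrt2\,e^{1/4}$. Proposition~\ref{prop:sharp} shows that no such
accuracy holds for general sequences.

The proof of Theorem~\ref{thm:matrix} belongs to the tradition of entropy proofs of permanent bounds
\cite{AR,Rad}. For a general $n\times n$ matrix, the permanent can exceed its Bethe approximation by a factor
$2^{n/2}$, and this is the worst case \cite{AR}. Our bound uses that nearly all positions are allowed.
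The closest result of this kind is due to Anari, Charikar, Shiragur and Sidford \cite{ACSS}, who bound
the same ratio for permanents of matrices of small non-negative rank.

We have not been able to replace $\ell_n^*$ by $\ell_n$ in Theorem~\ref{thm:main}. This would follow from the
inequality $D(\bd)\le C\sqrt{\ell_n}\,N(\bd)^2$ proposed in \cite{Meh1,Meh2}. It would also be of interest to
know whether $N(\bd)$ can be approximated within a factor $1+\varepsilon$ in deterministic polynomial time for
every $\bd$.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects facts on conditional Poisson sampling and stable polynomials.
Section~\ref{sec:entropy} contains the entropy estimates for matrices, and Section~\ref{sec:trails} the
merging of odd trails. The main results are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We write $H$ for Shannon entropy and $\KL$ for relative entropy, and we identify subsets with their indicator vectors.

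\subsection{Conditional Poisson sampling}

Let $p\in[0,1]^I$ have integer sum $r$, and let $\nu_p$ be the law that attains $S(p)$. Call $j$ \emph{frozen}
if $p_j\in\{0,1\}$. Under $\nu_p$ the frozen coordinates take their forced values. There are weights $w_j>0$ such
that the rest of the set, whose size is fixed, is chosen with probability proportional to the product of its
weights \cite{CDL}. Such a set is called a \emph{conditional Poisson sample}. We use the following standard properties.
\begin{itemize}
\item[(P1)] Among unfrozen coordinates, $p_j\le p_k$ if and only if $w_j\le w_k$. Distinct coordinates have
non-positive covariance. Given some of the coordinates, the others form a conditional Poisson sample with
the same weights.
\item[(P2)] If $\xi$ is any random $r$-subset with $\E\xi=p$, then $\E[-\log\nu_p(\xi)]=S(p)$. Indeed,
$\log\nu_p$ is affine on its support.
\item[(P3)] If $\xi$ has law $\nu_p$ and $\rho_j\ge0$, then
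$\E\prod_j\rho_j^{\xi_j}\le\exp\sum_jp_j(\rho_j-1)$. Indeed, elementary symmetric polynomials are log-concave on
the positive orthant \cite{ML}, and this is the tangent inequality at $\rho\equiv1$.
\end{itemize}
If a random zero-one vector $\xi$ has mean $p$, constant sum and non-positive covariances, then its covariance matrix
has zero row sums and is diagonally dominant. Hence
\begin{equation}\label{eq:dom}
\Var\Big(\sum_ja_j\xi_j\Big)\le2\sum_ja_j^2\,p_j(1-p_j).
\end{equation}

\begin{lemma}[Concavity]\label{lem:concave}
The function $S(p)-\frac12\sum_j\h(p_j)$ is concave on $\{p\in[0,1]^I:\sum_jp_j=r\}$. Consequently the objective in
\eqref{eq:bethe} is concave.
\end{lemma}

\begin{proof}
By continuity we may assume that no coordinate is frozen. Let $\Sigma$ be the covariance matrix of $\nu_p$. By
duality and \eqref{eq:dom}, the second derivative of $-S$ in a direction $b$ with zero sum is
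\[
\sup_a\,[\,2a\cdot b-a^{\mathsf T}\Sigma a\,]\ \ge\ \sum_j\frac{b_j^2}{2p_j(1-p_j)} .
\]
The right side is the second derivative of $-\frac12\sum_j\h(p_j)$. Summing over the rows of $p$ gives the last claim.
\end{proof}

Define
\[
V(p)=\sum_jp_j(1-p_j),\qquad \delta(p)=\sum_j\h(p_j)-S(p).
\]
Thus $\delta(p)$ is the entropy lost by fixing the size of the set.

\begin{lemma}[Cost of fixing the size]\label{lem:delta}
$\delta(p)\le\frac12\log(1+V(p))+C$.
\end{lemma}

\begin{proof}
We may discard the frozen coordinates. Scale the weights so that $q_j=w_j/(1+w_j)$ satisfies $\sum_jq_j=r$.
Then $\nu_p$ is the law of independent Bernoulli$(q_j)$ variables conditioned to have sum $r$. Let $\alpha$ be the
probability of this event, and let $K$ be the relative entropy of the product Bernoulli law with means $p$
with respect to that with means $q$. By (P2), $\delta(p)=-K-\log\alpha$.

An integer mean of a sum of independent Bernoulli variables is a mode \cite{Dar}. Chebyshev's inequality therefore
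gives $\alpha\ge c\,(1+V(q))^{-1/2}$. Moreover,
\[
\sqrt{q_j(1-q_j)}\le\sqrt{p_j(1-p_j)}+|\sqrt{q_j}-\sqrt{p_j}|+|\sqrt{1-q_j}-\sqrt{1-p_j}|.
\]
Since relative entropy dominates the squared Hellinger distance, $V(q)\le2V(p)+4K$. Hence
$\delta(p)\le-K+\frac12\log(1+2V(p)+4K)+C$, which implies the claim.
\end{proof}

\begin{lemma}[Light items]\label{lem:lip}
Let $\pi(s)$ be the probability that an item $a$ belongs to a conditional Poisson sample of size $s$. Suppose that
at least $t$ other items have weight at least $w_a$, and that $2s+1<t$. Then
\[
\pi(s)\le\frac st,\qquad 0\le\pi(s+1)-\pi(s)\le\frac1{t-2s-1}.
\]
\end{lemma}

\begin{proof}
The first bound follows from (P1). For the second, let $A$ and $A'$ be independent samples of sizes $s+1$ and $s$, and let
$U=A\triangle A'$. Given $U$ and $A\cap A'$, the set $A\setminus A'$ is a uniform subset of $U$ of size $(|U|+1)/2$.
So for every item $b$,
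\[
\eta_b:=\Pp(b\in A)-\Pp(b\in A')=\E\big[\mathbf 1_{\{b\in U\}}/|U|\big]\ge0,
\qquad \sum_b\eta_b=1 .
\]
Let $w_b\ge w_a$. Exchanging $a$ and $b$ maps the event $\{a\in U,\ b\notin A\cup A'\}$ injectively into $\{b\in U\}$.
It preserves $|U|$ and does not decrease probabilities. At least $t-2s-1$ such items $b$ lie outside $A\cup A'$.
Summing over $b$ gives $(t-2s-1)\eta_a\le1$.
\end{proof}

\subsection{Stable polynomials}

A real polynomial is \emph{stable} if it has no zero with all its variables in the open upper half-plane.
Elementary symmetric polynomials are stable, and so are products of stable polynomials. Taking the coefficient of a
power of one variable in a stable polynomial gives a stable polynomial or zero. If the generating polynomial of a random zero-one vector is
stable, then its coordinates have non-positive covariances. See \cite{BBL} for these facts.

In the next lemma the set of allowed positions is arbitrary. The lemma therefore also applies after
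conditioning on any entries.

\begin{lemma}[Rows of a uniform matrix]\label{lem:stable}
Let $X$ be uniform among the zero-one matrices with given margins that vanish outside a given set of allowed positions.
\begin{itemize}
\item[\rm(a)] Two entries in the same row, or in the same column, have non-positive covariance.
\item[\rm(b)] Suppose that two rows have the same allowed columns. Count the columns in which these rows read $(1,0)$ and
those in which they read $(0,1)$, and let $u$ be the smaller count. Then
\[
\E\log(1+u)\ge\log(1+\E u)-\log4 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Give row $i$ a variable $x_i$. Let $F_j$ be the elementary symmetric polynomial of degree $c_j$ in the variables of the
rows allowed in column $j$. The number of matrices is the coefficient of $\prod_ix_i^{r_i}$ in $\prod_jF_j$.

(a) Replace $F_j$ by $\prod_i(x_i+y_i)$, the product being over the rows allowed in column $j$, and take the same
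coefficient. The result is stable in $y$. It is proportional to the generating polynomial of the set of allowed zeros in column $j$.
This proves the claim for columns, and rows are symmetric.

(b) Call the variables of the two rows $x$ and $y$. Let $R$ be the total of the two row sums and $g\ge0$ their
difference. Extract the prescribed coefficients of all other variables. Each $F_j$ depends on $x,y$ only through $x+y$ and
$xy$, so we obtain a stable polynomial
\[
F(x,y)=\sum_s\gamma_s\,(x+y)^s(xy)^{(R-s)/2},\qquad\gamma_s\ge0 .
\]
Here $s$ counts the columns in which the rows differ. Hence $s=2u+g$, and $P(k):=\Pp(u=k)$ is proportional to
$\gamma_{2k+g}\binom{2k+g}{k}$.

Being homogeneous and stable, $F$ is a product of linear forms with non-negative coefficients. So $F(x,1/x)=0$ forces
$x^2<0$, and all zeros of $\sum_s\gamma_st^s$ are purely imaginary or zero. Let $\epsilon\in\{0,1\}$ be the parity of $g$. It follows
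that $\sum_m\gamma_{2m+\epsilon}z^m$ has only real zeros. By Newton's inequalities, the support of $u$ is an interval, and on it
\[
\lambda(k)=(2k+g+2-\epsilon)\,\frac{\gamma_{2k+g+2}}{\gamma_{2k+g}}
\]
is non-increasing. A direct computation gives
\[
\frac{(k+1)P(k+1)}{P(k)}=\lambda(k)\,\frac{2k+g+1+\epsilon}{k+g+1}\in[\lambda(k),2\lambda(k)] .
\]
Thus $\E[\lambda(u)/(1+u)]\le1$ and $\E u\le k_0+2\E\lambda(u)$, where $k_0$ is the least value of $u$.
Two non-increasing functions of $u$ are positively correlated, so $\E\lambda(u)\cdot\E[1/(1+u)]\le1$. Also
$(1+k_0)\E[1/(1+u)]\le1$. Together these give $(1+\E u)\,\E[1/(1+u)]\le4$, and Jensen's inequality finishes the proof.
\end{proof}

\section{Entropy estimates for matrices with given margins}\label{sec:entropy}

We work in case (B) or (D), with $X$ uniform and $p=\E X$. Order the rows and columns so that $(r_i)$ and $(c_j)$ are
non-increasing, using the same order for both in case (D). Put
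\[
m=\lceil8\sqrt\ell\,\rceil .
\]
After adding rows and columns with sum zero, we may assume that there are more than $m$ of each. A row or column is \emph{heavy} if its
index is at most $m$, and \emph{light} otherwise. Light rows and columns have sum at most $\ell/m\le m/64$.

Let $Y$ be the block of entries of $X$ whose row and column are both light, and let $W$ consist of all other entries. Then
\begin{equation}\label{eq:chain}
\log Z=H(X)=H(Y)+H(W\mid Y).
\end{equation}
We compare $X$ with the conditional Poisson laws $\nu_i=\nu_{p_{i\cdot}}$ and $\nu_j'=\nu_{p_{\cdot j}}$ of its rows and
columns. For light $i$ and $j$, let $\bar\nu_i$ and $\bar\nu_j'$ be their marginals on the light coordinates, and put
\[
L=\sum_{i>m}\E[-\log\bar\nu_i(Y_{i\cdot})]+\sum_{j>m}\E[-\log\bar\nu_j'(Y_{\cdot j})].
\]

\subsection{The light block}

\begin{lemma}[Monotonicity]\label{lem:mono}
If $i'<i$ and the positions $(i',j)$ and $(i,j)$ are both allowed, then $p_{i'j}\ge p_{ij}$.
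\end{lemma}

\begin{proof}
If $r_{i'}=r_i$, then equality holds by symmetry: exchange the two rows, and in case (D) also columns $i$ and $i'$.
Suppose $r_{i'}>r_i$. Condition on all other rows, and in case (D) on $X_{ii'}$ and $X_{i'i}$. Among the columns allowed
in both rows, this determines those in which the rows differ. Row $i'$ has its ones in a uniform subset of these of a fixed size.
This size is at least half of their number, because $r_{i'}-1\ge r_i$.
\end{proof}

\begin{proposition}[Entropy of the light block]\label{prop:light}
$\displaystyle H(Y)\le L-\sum_{i,j>m}\h(p_{ij})+C\ell/m$.
\end{proposition}

\begin{proof}
We expose the rows of $Y$ in decreasing order of index, so that rows with small sums come first. Positions with $p_{ij}=0$
always hold zeros, and we omit them. Let $\hat p_{ij}$ be the conditional probability under $\nu_j'$ that coordinate $i$
equals $1$, given that the coordinates $k>i$ equal $X_{kj}$. It is a function of the rows already exposed, and
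\begin{equation}\label{eq:colprod}
\bar\nu_j'(Y_{\cdot j})=\prod_{i>m}\hat p_{ij}^{\,X_{ij}}(1-\hat p_{ij})^{1-X_{ij}} .
\end{equation}

\emph{Step 1: $\hat p_{ij}$ is close to $p_{ij}$.}
Fix $i,j>m$ with $p_{ij}>0$. Then $1\le c_j\le m/64$, so $i>m\ge64$. By Lemma~\ref{lem:mono}, at least $i-2$ rows $i'<i$
have $p_{i'j}\ge p_{ij}$. This shows that $p_{ij}<1$. At most $c_j$ of these rows have $p_{i'j}=1$. So under $\nu_j'$ at
least $t=i-2-c_j$ unfrozen coordinates $i'<i$ have weight at least that of $i$, and $t-2c_j-1\ge i/2$.

Let $K\le c_j$ be the number of ones of column $j$ in the unfrozen coordinates $i'\le i$. By (P1) and
Lemma~\ref{lem:lip}, $\hat p_{ij}=\pi(K)$, where $\pi$ is bounded by $1/2$ and is $(2/i)$-Lipschitz on $\{0,\dots,c_j\}$.
Let $K'$ be the same count for an independent sample from $\nu_j'$. Then $\E\pi(K')=p_{ij}$, so that $p_{ij}\le1/2$, and
$\E K'=\E K$. Both counts have variance at most $c_j$, by (P1) and Lemma~\ref{lem:stable}(a). Therefore
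\begin{equation}\label{eq:close}
\E(\hat p_{ij}-p_{ij})^2\le\E(\pi(K)-\pi(K'))^2\le\frac4{i^2}\,(\Var K+\Var K')\le\frac{8c_j}{i^2}.
\end{equation}

\emph{Step 2: one row.}
Given the rows of $Y$ with index above $i$, define a law for row $i$ of $Y$ by
\[
Q_i(y)=\frac{\bar\nu_i(y)}{\Phi_i}\prod_{j>m}
\frac{\hat p_{ij}^{\,y_j}(1-\hat p_{ij})^{1-y_j}}{p_{ij}^{\,y_j}(1-p_{ij})^{1-y_j}},
\]
where $\Phi_i$ is the normalizing constant. It gives positive mass to the actual row. The conditional entropy of that row is
at most $\E[-\log Q_i(Y_{i\cdot})]$. Summing over $i$ and using \eqref{eq:colprod},
\[
H(Y)\le L-\sum_{i,j>m}\h(p_{ij})+\sum_{i>m}\E\log\Phi_i .
\]
To bound $\Phi_i$, apply (P3) to $\nu_i$. Take $\rho_j=1$ for heavy $j$ and
$\rho_j=\frac{\hat p_{ij}(1-p_{ij})}{p_{ij}(1-\hat p_{ij})}$ for light $j$. Put
$x_j=\frac{\hat p_{ij}-p_{ij}}{1-\hat p_{ij}}$. Then $p_{ij}(\rho_j-1)=x_j$ and
$\frac{1-p_{ij}}{1-\hat p_{ij}}=1+x_j\ge\frac12$. Hence
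\[
\log\Phi_i\le\sum_{j>m}\big[x_j-\log(1+x_j)\big]\le\sum_{j>m}x_j^2\le4\sum_{j>m}(\hat p_{ij}-p_{ij})^2 .
\]
By \eqref{eq:close}, $\sum_{i>m}\E\log\Phi_i\le32\,\ell\sum_{i>m}i^{-2}\le32\,\ell/m$.
\end{proof}

\subsection{The heavy rows and columns}

For $2\le k\le m$, a \emph{vertical domino of type $k$} is a pair of allowed positions $(k-1,j)$ and $(k,j)$. The column
$j$ may be heavy or light. Count the vertical dominoes of type $k$ in which $X$ reads $(1,0)$ and those in which it reads
$(0,1)$, and let $u_k$ be the smaller count. Define horizontal dominoes and $u_k'$ in the same way from columns $k-1$ and $k$.

The first lemma bounds the cost of the heavy rows in terms of the $u_k$.

\begin{lemma}[Consecutive rows]\label{lem:rows}
$\displaystyle\sum_{k\le m}\delta(p_{k\cdot})\le\frac12\sum_{k=2}^m\E\log(1+u_k)+C\sqrt\ell$.
The same holds for columns, with $u_k'$ in place of $u_k$.
\end{lemma}

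\begin{proof}
Fix $2\le k\le m$, and write $V=V(p_{k\cdot})$ and $g_k=r_{k-1}-r_k$. We claim that
\begin{equation}\label{eq:Vu}
\log(1+V)\le\E\log(1+u_k)+\log(1+g_k)+C .
\end{equation}
In case (D), let $A$ be one of the at most four events of positive probability that prescribe $X_{k-1,k}$ and $X_{k,k-1}$.
In case (B), let $A$ be the sure event. Let $p^A=\E[X\mid A]$ and $V^A=V(p^A_{k\cdot})$. Given $A$, the two rows have the
same allowed columns, and their remaining sums differ by at most $g_k+1$.

For such a column $j$, write $a=p^A_{kj}$ and $b=p^A_{k-1,j}$. By Lemma~\ref{lem:stable}(a), the two rows differ in column
$j$ with conditional probability at least $a(1-b)+b(1-a)\ge a(1-a)$. Summing over $j$ gives
$V^A\le2\E[u_k\mid A]+g_k+1$. So by Lemma~\ref{lem:stable}(b),
\begin{equation}\label{eq:VA}
\log(1+V^A)\le\E[\log(1+u_k)\mid A]+\log(1+g_k)+C .
\end{equation}
Next we compare $V^A$ with $V$. Choose signs $\sigma_j$ so that $T=\sum_j\sigma_j(X_{kj}-p_{kj})$ satisfies
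$\E[T\mid A]=\sum_j|p^A_{kj}-p_{kj}|$. By \eqref{eq:dom}, $\E T^2\le2V$. Hence
\[
V-V^A\le\E[T\mid A]\le\sqrt{2V/\Pp(A)} .
\]
Thus $V^A\ge V/2$ if $\Pp(A)V\ge8$. The other events $A$ satisfy $\Pp(A)\log(1+V)\le8$. Averaging \eqref{eq:VA} over $A$
proves \eqref{eq:Vu}.

The gaps satisfy $\sum_{k=2}^m(k-1)g_k\le\ell$, and
$1+g_k\le\frac{2m}{k-1}\big(1+\frac{(k-1)g_k}{m}\big)$. Therefore
\[
\sum_{k=2}^m\log(1+g_k)\le\sum_{k=2}^m\log\frac{2m}{k-1}+\frac\ell m\le C\sqrt\ell .
\]
Now apply Lemma~\ref{lem:delta} to each heavy row, using \eqref{eq:Vu} for $k\ge2$ and $V(p_{1\cdot})\le\ell$ for $k=1$.
\end{proof}

The margins of the heavy rows and columns reduce the entropy of $W$ by a matching amount.

\begin{proposition}[Entropy of the remaining entries]\label{prop:heavy}
\begin{align*}
H(W\mid Y)\le{}&\sum_{i>m}S(p_{i\cdot})+\sum_{j>m}S(p_{\cdot j})-L+\sum_{i,j\le m}\h(p_{ij})\\
&-\frac12\sum_{k=2}^m\E\big[\log(1+u_k)+\log(1+u_k')\big]+Cm .
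\end{align*}
\end{proposition}

\begin{proof}
Given $Y$, let $Q$ be the law for $W$ with the following independent parts.
\begin{itemize}
\item The heavy coordinates of each light row $i$ follow $\nu_i$ conditioned on $Y_{i\cdot}$.
\item The heavy coordinates of each light column $j$ follow $\nu_j'$ conditioned on $Y_{\cdot j}$.
\item Each entry $(i,j)$ with $i,j\le m$ is Bernoulli$(p_{ij})$.
\end{itemize}
By (P2), $\E[-\log Q(W)]$ equals the first line of the claimed bound. It also equals $H(W\mid Y)+\Delta$, where
$\Delta$ is the expected relative entropy of the conditional law of $W$ given $Y$ with respect to $Q$. So we need a lower bound on $\Delta$.

Fix a family of pairwise disjoint dominoes. Condition further on the sum of the two entries in each of them, and on all entries outside them. By the
chain rule, $\Delta$ is at least the expected relative entropy of the two conditioned laws. Call a domino of the family \emph{active} if its sum is $1$.
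Only the states of the active dominoes remain random.

Under the conditioned $Q$, these states are independent. Indeed, each domino lies within one light row, within one light column, or in the block
of Bernoulli entries, and conditional Poisson laws are products of weights subject to a fixed sum.

Under the conditioned law of $X$, the states are uniform subject to the margins. Flipping a vertical domino changes no column sum, and
flipping a horizontal one changes no row sum. The sum of row $m$ fixes the number of active vertical dominoes of type $m$ that read $(0,1)$.
The sum of row $m-1$ then fixes this number for type $m-1$, and so on. The same holds for columns. Hence the different types, vertical or horizontal, are
independent. Within a type having $s$ active dominoes, those reading $(0,1)$ form a uniform subset of some fixed size $a$.

The relative entropy of a uniform $a$-subset of $s$ items with respect to any product law is at least
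\[
s\,\h(a/s)-\log\binom sa\ \ge\ \tfrac12\log\big(1+\min(a,s-a)\big)-C,
\]
by Stirling's formula. So $\Delta$ is at least the sum over all types of the expectation of the right side.

It remains to choose the family. Independently of $X$, let every position point in one of the four directions, uniformly and independently. Select the dominoes whose
two positions point at each other. The selected dominoes are disjoint. Those of a given type are selected independently,
each with probability $1/16$. Given $X$, the numbers $a$ and $s-a$ for vertical type $k$ are therefore binomial, each with at least
$u_k$ trials. Since $\E[1/(1+\mathrm{Bin}(u,q))]\le1/(q(1+u))$,
\[
\E\Big[\frac1{1+\min(a,s-a)}\Bigm|X\Big]\le\frac{32}{1+u_k}.
\]
Jensen's inequality gives $\E\log(1+\min(a,s-a))\ge\E\log(1+u_k)-\log32$, and likewise for horizontal types. Averaging
the lower bound on $\Delta$ over the random family completes the proof.
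\end{proof}

\section{Merging odd trails}\label{sec:trails}

Consider a directed graph counted by $D(\bd)$. A pair of vertices is \emph{empty}, \emph{single} or \emph{full} according as it carries
$0$, $1$ or $2$ arcs. The arcs on single pairs are called \emph{single arcs}. At each vertex $v$ there are equally many
incoming and outgoing single arcs, say $b_v\le d_v$.

A \emph{configuration} is such a directed graph together with a bijection, at each vertex $v$, from the incoming to the outgoing
single arcs. Each pair of arcs matched in this way is a \emph{visit} to $v$. The visits decompose the single arcs into closed directed trails.
We give the configuration the weight $\prod_v1/b_v!$. Let $a_k$ be the total weight of the configurations with exactly $k$ trails of odd length.
Since $\ell_n$ is even, so is the number of single arcs, and $a_k=0$ for odd $k$. We have
\begin{equation}\label{eq:a0}
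D(\bd)=\sum_ka_k,\qquad N(\bd)^2=a_0 .
\end{equation}
The first identity is clear. The second is due to Mehrdad \cite{Meh1,Meh2}, and we recall its proof. Take a red and a blue
graph with degrees $\bd$, and turn their common edges into full pairs. Match the remaining red and blue edges at each vertex, in one of
$\prod_vb_v!$ ways. If this produces $t$ alternating closed trails, direct them in one of $2^t$ ways. The same objects arise exactly
once from a configuration with $t$ trails, all even, and one of its $2^t$ alternating colourings. Giving each object the weight
$2^{-t}\prod_v1/b_v!$ proves the identity.

\begin{proposition}[Removing two odd trails]\label{prop:merge}
For every $k\ge2$, we have $\binom k2a_k\le4\ell_n^*\,a_{k-2}$.
\end{proposition}

\begin{proof}
For each configuration with $k$ odd trails, and each unordered pair $\{P,Q\}$ of its odd trails, we distribute one unit of charge among some
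configurations with $k-2$ odd trails. All moves preserve the numbers $b_v$, and hence the weight. It suffices to show that no
configuration receives more than $4\ell_n^*$. There are three cases.

\paragraph{Case (a): $P$ and $Q$ share a vertex.}
Let $v$ be the least common vertex, and suppose that $P$ and $Q$ visit it $i$ and $j$ times. Choose one visit of each and exchange
their outgoing arcs. This merges $P$ and $Q$ into an even trail. Each of the $ij$ choices receives charge $1/(ij)$.

The move is undone by naming two visits of one trail to one vertex. A trail that visits a vertex $s$ times receives, from the moves at that vertex, at most
$\frac s2\sum_{i=1}^{s-1}\frac1{i(s-i)}\le s$. So a configuration receives at most $\sum_vb_v\le\ell_n$ in this case.

\paragraph{Case (b): $P$ and $Q$ are vertex-disjoint and are joined by a single arc.}
Fix such an arc $e=(v\to w)$, and name the trails so that $v$ lies on $P$ and $w$ on $Q$. The arc $e$ belongs to a third trail $E$.
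Suppose that $P$ visits $v$ exactly $i$ times and $Q$ visits $w$ exactly $j$ times. Choose one of each of these visits. By exchanges
as in Case (a), insert $P$ into $E$ immediately before $e$, and $Q$ immediately after $e$. The resulting trail has the parity of
$E$. Each of the $ij$ choices receives charge $1/(ij)$.

The move is undone by naming $e$, $i$ and $j$. Indeed, $P$ starts at the $i$th departure from $v$ before $e$, and $Q$ ends at the $j$th
arrival at $w$ after $e$. So a configuration receives at most
\[
\sum_{\text{single arcs }v\to w}(1+\log d_v)(1+\log d_w)\le\sum_vd_v(1+\log d_v)^2=\ell_n^* .
\]

\paragraph{Case (c): $P$ and $Q$ are vertex-disjoint, and every pair between them is empty or full.}
Call arcs $v\to v'$ of $P$ and $w\to w'$ of $Q$ \emph{compatible} if the pairs $\{v,w'\}$ and $\{w,v'\}$ are both empty or both
full.

Compatible arcs exist, by the following argument from \cite{Meh1}. List the vertices along the two trails cyclically as $(v_s)$ and $(w_t)$. Let $x_{s,t}$
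indicate that $\{v_s,w_t\}$ is full. If no arcs were compatible, then $x_{s,t}$ would change its value at every step
$(s,t)\mapsto(s+1,t-1)$. But we return to the start after $|P||Q|$ steps, which is an odd number.

Given compatible arcs, perform the following switch. Give the pairs $\{v,v'\}$ and $\{w,w'\}$ the common state of $\{v,w'\}$ and $\{w,v'\}$. On the
latter two pairs, put the single arcs $v\to w'$ and $w\to v'$. All in- and out-degrees are preserved. Letting the new single arcs
take the places of the old ones in the visits merges $P$ and $Q$ into an even trail $R$. If there are $f$ compatible pairs of
arcs, each switch receives charge $1/f$.

The move is undone by applying the same kind of switch to the two new arcs. Fix a resulting configuration and one of its trails $R$. Draw the
arcs of $R$ as points on a circle, in their cyclic order. Draw a chord between two of them whenever they arise as the new arcs of a move of this
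case. Let $\chi(\gamma)$ be the number of chords that cross a chord $\gamma$ and share no endpoint with it. We claim that the move belonging to $\gamma$ has
\begin{equation}\label{eq:cross}
f\ge1+\chi(\gamma).
\end{equation}
Indeed, undo this move, obtaining $P$ and $Q$. A chord $\gamma'$ that crosses $\gamma$ consists of an arc of $P$ and an arc of $Q$. The two pairs that
determine their compatibility run between $P$ and $Q$. Since $\gamma'$ is a chord, these pairs were both empty or both full before the move was undone.
The only pairs between $P$ and $Q$ that have changed are the two that were single. So the arcs of $\gamma'$ are compatible for $P$ and $Q$, which proves \eqref{eq:cross}.

Order the chords uniformly at random, and keep each chord that precedes all chords crossing it. The chords kept form an outerplanar graph
on $|R|$ points, so there are at most $2|R|$ of them. Taking expectations,
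\[
\sum_\gamma\frac1{1+\chi(\gamma)}\le2|R| .
\]
Summing over the trails $R$, a configuration receives at most $2\ell_n$ in this case.

\medskip
The three cases together contribute at most $3\ell_n+\ell_n^*\le4\ell_n^*$.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Proofs for directed and bipartite configuration models}

\paragraph{Conclusion to the proof of Theorem~\ref{thm:matrix}.}
For the lower bound we use the main theorem of \cite{SV}. It concerns a bipartite graph with a zero-one variable on each edge and a
non-negative function of the incident variables at each vertex. It states that, if the generating polynomial of each of these functions is
stable, then the partition function is at least the Bethe partition function. Take the bipartite graph of allowed positions, with the indicator of the prescribed sum at each row and column.
The generating polynomials are elementary symmetric, the partition function is $Z$, and the logarithm of the Bethe partition function is $\max_p\cB(p)$.

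For the upper bound, let $p=\E X$. Insert Propositions~\ref{prop:light} and~\ref{prop:heavy} in \eqref{eq:chain}, and apply
Lemma~\ref{lem:rows}. This gives
\begin{align*}
\log Z\le{}&\sum_{i>m}S(p_{i\cdot})+\sum_{j>m}S(p_{\cdot j})-\sum_{i,j>m}\h(p_{ij})+\sum_{i,j\le m}\h(p_{ij})\\
&-\sum_{i\le m}\delta(p_{i\cdot})-\sum_{j\le m}\delta(p_{\cdot j})+C\sqrt\ell .
\end{align*}
By the definition of $\delta$, the right side is $\cB(p)+C\sqrt\ell$. \qed

\paragraph{Conclusion to the proof of Theorem~\ref{thm:parity}.}
By Proposition~\ref{prop:merge}, $a_k\le a_0(8\ell_n^*)^{k/2}/k!$ for even $k$. Hence
$a_0\le\sum_ka_k\le a_0\exp(\sqrt{8\ell_n^*})$, and \eqref{eq:a0} gives the result. \qed

\subsection{Proofs for the configuration model}

\paragraph{Conclusion to the proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:count}.}
Since $\bd$ is graphical, $D(\bd)>0$. In case (D), the matrix $\E X$ is symmetric, because transposition preserves the law of $X$. So it is a fractional
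realization of $\bd$. For every fractional realization $p$, the value $\cB(p)$ is twice the objective in \eqref{eq:bethe}. Therefore
Theorem~\ref{thm:matrix} gives
\[
2B(\bd)\le\log D(\bd)\le2B(\bd)+C\sqrt{\ell_n}.
\]
Together with Theorem~\ref{thm:parity} this proves Corollary~\ref{cor:count}. Theorem~\ref{thm:main} follows from \eqref{eq:simple}. \qed

\paragraph{Conclusion to the proof of Proposition~\ref{prop:sharp}.}
For $t=1,\dots,k$, let block $t$ consist of two \emph{high} vertices of degree $4k-2t$ and two \emph{low} vertices of degree $2t-1$.
Consider any fractional realization. The high degrees exceed the low degrees in total by $2\binom{2k}2$. This forces the value $1$ on all
pairs of high vertices and the value $0$ on all pairs of low vertices.

The two high vertices of block $1$ then need total mass $4(k-1)+2$ from the low vertices. The other blocks can supply at most $4(k-1)$, and
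block $1$ at most $2$, so both bounds are attained. Deleting block $1$ leaves the same problem with $k-1$ blocks. By induction all entries are
forced to be $0$ or $1$, except that each block carries an arbitrary $2\times2$ doubly stochastic matrix between its high and low vertices.
If this matrix has entries $x$ and $1-x$, it contributes $4\h(x)-4\h(x)=0$ to \eqref{eq:bethe}. Hence $B(\bd)=0$ and $N(\bd)=2^k$.

Finally, add $k^2$ isolated vertices, and then one vertex joined to all others. The new entries are forced, so $B$ and $N$ do not change. Now
$n=k^2+4k+1$ and $\ell_n=10k^2+6k\le\min(10n,16k^2)$. \qed

\paragraph{Conclusion to the proof of Corollary~\ref{cor:power}.}
Both $\ell_n$ and $\ell_n^*$ are $\Theta(n)$, so the first claim follows from Theorem~\ref{thm:main}.

For the second, let $A$ be the set of vertices of degree at least $4\sqrt{\ell_n}$, and let $\ell_A$ be its total degree. Then
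$|A|=\Theta(n^{(3-\tau)/2})$. Pair half-edges one at a time, always starting from a half-edge in $A$. Each of the first
$\lfloor\ell_A/4\rfloor$ steps creates an edge inside $A$ with conditional probability at least $\ell_A/(2\ell_n)$. So the number of edges
inside $A$ dominates a binomial variable with mean at least $|A|^2$, for large $n$. A simple graph has fewer than $|A|^2/2$ such edges. By
the Chernoff bound, $\Pp(\CM\text{ simple})\le e^{-|A|^2/8}$. When $\tau<5/2$, the quantity $|A|^2=\Theta(n^{3-\tau})$ is of larger
order than $\sqrt n$, and the second claim follows from the first. \qed

\end{document}
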